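\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\title{Torus actions and algebraic cycles on $K$-equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Teh's theorem that algebraic cycles, and more
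generally the images of the Lawson homology groups, span subspaces of
equal dimension in the homology of $K$-equivalent varieties. As in his
work, it follows that four conjectures on algebraic cycles are invariant
under $K$-equivalence. The proof needs neither motivic integration nor
the weak factorization theorem. We apply the Bia{\l}ynicki-Birula
decomposition to the fixed loci of roots of unity in a variety with a
$\C^*$-action, and add up the jumps of a periodic step function.
\end{abstract}

\section{Introduction}
Batyrev \cite{Ba1} found by $p$-adic integration that Betti numbers do
not distinguish birational Calabi-Yau manifolds, and Kontsevich created
motivic integration to compare the Hodge numbers of $K$-equivalent
varieties (see \cite{DL}). Arapura and Kang \cite{AK} carried the
comparison over to the coniveau filtration, and Teh \cite{Teh} to the
image of Lawson homology. Teh's theorem says that the topological,
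geometric and rational Hodge filtrations on the homology of two
$K$-equivalent smooth projective varieties have terms of the same
dimensions. Among these terms are the spaces of algebraic classes. As a
consequence, each of the Friedlander-Mazur, Friedlander-Lawson, standard
and generalized Hodge conjectures holds for both varieties or for
neither. We derive all of this from resolution of singularities and the
Bia{\l}ynicki-Birula decomposition.

The proofs in \cite{AK} and \cite{Teh} rest on two large theorems. One is
the change of variables formula on arc spaces. The other is the weak
factorization theorem \cite{AKMW}, which enters through Bittner's
presentation of the Grothendieck group of varieties \cite{Bit}. It is
known that the second can do the work of the first, since a stringy
invariant can be followed through one blow-up at a time; see Wang
\cite{Wa2} for elliptic genera and Kawamata \cite[Section 7]{Kaw} for
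classes in the Grothendieck ring. Here we use neither theorem. From the
proof of weak factorization we borrow only its opening construction, the
birational cobordism of W{\l}odarczyk (\cite{Wl1}, \cite[Section
2]{AKMW}), which is a resolution of one blow-up of $X\times\PP^1$ and is
carried out in full below. We form no quotients of the cobordism, so
torification and the factorization of toroidal maps do not arise. Their
place is taken by two short computations, Lemma \ref{weighted} and
Proposition \ref{ends}.

Several ingredients of these computations are familiar. The weighted sum
over the strata of a divisor is Batyrev's stringy formula \cite{Ba2}, and
the exponents are ages in the sense of Ito and Reid \cite{IR}. Comparing
fixed components inside the fixed locus of a root of unity is the method
of Bott and Taubes \cite{BT} for the rigidity of elliptic genera, and
Waelder \cite{Wae} observed that rigidity on toric varieties implies the
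blow-up formula for the elliptic genus. We have not found in the
literature the argument that combines these ideas on a cobordism.

In Section 2 we show that any invariant which obeys the
Bia{\l}ynicki-Birula formula takes the same value on $K$-equivalent
varieties. In Section 3 we check this formula for the filtrations on
homology and obtain Teh's results as Theorems \ref{dimensions} and
\ref{conjectures}. The projective bundle theorem in the last section of
\cite{Teh} is independent of these results, and we do not discuss it.
Varieties are complex and irreducible.

\section{Torus actions}
\subsection{Fixed loci}
Let $\C^*$ act on a smooth projective variety $V$. The fixed locus of
$\C^*$ is smooth, and so is the fixed locus $V^g$ of a root of unity $g$.
In both cases the tangent space at $x$ is the fixed part of the tangent
space $\TT_xV$. A \emph{fixed component} is a connected component $F$ of
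$V^{\C^*}$. The fibres of an equivariant vector bundle over the points of
$F$ are isomorphic representations of $\C^*$, so we may speak of the
weights of the bundle at $F$. Weights are counted with multiplicity. Let
$d^+(F)$ and $d^-(F)$ be the numbers of positive and of negative weights
of the tangent bundle $\TT V$ at $F$. We use the following classical
theorem (\cite{BB1, BB2}; see also \cite[Section 3]{Br}).

\begin{theorem}[Bia{\l}ynicki-Birula]\label{BB}
The fixed components can be numbered $F_1,\dots,F_m$ so that there are
Zariski closed subsets
$\emptyset=V_0\subset V_1\subset\dots\subset V_m=V$ and Zariski locally
trivial fibrations $b_i:V_i-V_{i-1}\to F_i$ with fibre $\C^{d^+(F_i)}$.
\end{theorem}

Let $\LL$ be an indeterminate and let
$\Lambda=\Z[\LL][(\LL^i-1)^{-1},\ i\geq 1]$.

\begin{definition}
Let $\phi$ assign to each isomorphism class of smooth projective
varieties an element of a fixed $\Lambda$-module. Extend $\phi$
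additively to disjoint unions, with $\phi(\emptyset)=0$. We call $\phi$
admissible if
\begin{equation}\label{admissible}
\phi(V)=\sum_F\LL^{d^+(F)}\phi(F)
\end{equation}
for every $\C^*$-action on a smooth projective variety $V$, where $F$
runs over the fixed components.
\end{definition}

For the rest of this section $\phi$ is admissible. Let $B$ be a smooth
projective variety with a $\C^*$-action, and let $D=\sum_{j\in I}a_jD_j$
be an invariant effective divisor whose support has simple normal
crossings. For $J\subset I$ put $D_J=\bigcap_{j\in J}D_j$, with
$D_\emptyset=B$, and
$$c_j=\frac{\LL-1}{\LL^{a_j+1}-1}-1,\qquad c_J=\prod_{j\in J}c_j.$$
The element $c_j$ is chosen to solve the equation
\begin{equation}\label{cj}
\LL+c_j=\LL^{a_j+1}(1+c_j).
\end{equation}
If $W$ is a connected component of $B^g$ or of $B^{\C^*}$, then
$W\cap D_J$ is a union of connected components of the corresponding fixed
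locus in $D_J$. It is therefore smooth, projective and invariant, and we
define
$$\mu(W)=\sum_{J\subset I}c_J\,\phi(W\cap D_J).$$

Give $\OO(D_j)$ the action for which its canonical section is invariant.
Its restriction to $D_j$ is then the normal bundle with the natural
action. Its weight at a fixed component $F\not\subset D_j$ is zero,
because the canonical section is nonzero at some point of $F$. Consider
the equivariant vector bundle
$$E=\TT B\oplus\bigoplus_{j\in I}\OO(D_j)^{\oplus a_j}.$$
Let $e^+_g(F)$, respectively $e^-_g(F)$, be the number of positive,
respectively negative, weights $w$ of $E$ at $F$ such that $g^w=1$. The
next lemma says that $\mu$ satisfies (\ref{admissible}) with $E$ in place
of the tangent bundle.

\begin{lemma}\label{weighted}
If $g$ is a root of unity and $W$ is a connected component of $B^g$, then
$$\sum_{F\subset W}\LL^{e^+_g(F)}\mu(F)=\mu(W)
=\sum_{F\subset W}\LL^{e^-_g(F)}\mu(F).$$
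\end{lemma}

\begin{proof}
The second equality is the first one for the inverse action. To prove the
first, apply (\ref{admissible}) to each $W\cap D_J$. Its fixed locus is
the disjoint union of the $F\cap D_J$ with $F\subset W$. We collect the
terms of $\mu(W)$ that come from one $F$.

Call a weight $w$ relevant if $w>0$ and $g^w=1$. Let $d$ be the number of
relevant weights of $\TT B$ at $F$, and let $P$ be the set of $j$ for
which the weight of $\OO(D_j)$ at $F$ is relevant. Then $F\subset D_P$
and $e^+_g(F)=d+\sum_{j\in P}a_j$. For $x\in F\cap D_J$ we have
$$\TT_xB\cong\TT_xD_J\oplus\bigoplus_{j\in J}\OO(D_j)|_x,\qquad
\TT_x(W\cap D_J)=(\TT_xD_J)^g.$$
So $\TT_x(W\cap D_J)$ has $d-|J\cap P|$ positive weights; in particular
$d\geq |P|$. Since $F\cap D_J=F\cap D_{J-P}$, the contribution of $F$ to
$\mu(W)$ is
$$\sum_{J\subset I}c_J\LL^{d-|J\cap P|}\phi(F\cap D_J)
=\LL^{d-|P|}\prod_{j\in P}(\LL+c_j)\sum_{J\subset I-P}c_J\,\phi(F\cap D_J).$$
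For the same reason
$$\mu(F)=\prod_{j\in P}(1+c_j)\sum_{J\subset I-P}c_J\,\phi(F\cap D_J).$$
By (\ref{cj}) the contribution equals $\LL^{e^+_g(F)}\mu(F)$.
\end{proof}

We say that a fixed component $F$ is \emph{balanced} if the weights of
$E$ at $F$ have sum zero.

\begin{proposition}\label{ends}
Suppose that all fixed components are balanced except two, $F_0$ and
$F_\infty$, and that the weights of $E$ are $(1,0,\dots,0)$ at $F_0$ and
$(-1,0,\dots,0)$ at $F_\infty$. Then $\mu(F_0)=\mu(F_\infty)$.
\end{proposition}

\begin{proof}
For balanced $F$ and $\theta\in\R$ define the age
$$\alpha_F(\theta)=\sum_w\bigl(w\theta-\lfloor w\theta\rfloor\bigr)
=-\sum_w\lfloor w\theta\rfloor,$$
where $w$ runs over the weights of $E$ at $F$. This is a step function of
period $1$ with values in $\Z_{\geq 0}$. It has finitely many
discontinuities in a period, all rational. For rational $\theta$ and
$g=e^{2\pi i\theta}$, its left and right limits are
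$$\alpha_F(\theta-)=\alpha_F(\theta)+e^+_g(F),\qquad
\alpha_F(\theta+)=\alpha_F(\theta)+e^-_g(F).$$
Hence the periodic step function
$$\Sigma(\theta)=\sum_{F\ \mathrm{balanced}}\LL^{\alpha_F(\theta)}\mu(F)$$
has jumps
\begin{equation}\label{jump}
\Sigma(\theta-)-\Sigma(\theta+)=\sum_{F\ \mathrm{balanced}}
\LL^{\alpha_F(\theta)}\bigl(\LL^{e^+_g(F)}-\LL^{e^-_g(F)}\bigr)\mu(F).
\end{equation}

Let $0<\theta<1$, so that $g\neq 1$. Then $g$ fixes no nonzero normal
vector to $F_0$ or $F_\infty$, and these two are connected components of
$B^g$. Thus any other connected component $W$ of $B^g$ contains only
balanced fixed components. The eigenvalues of $g$ on the fibres of $E$
are constant along $W$, and they determine $\alpha_F(\theta)$. So
$\alpha_F(\theta)$ is the same for all $F\subset W$. By Lemma
\ref{weighted} the terms of (\ref{jump}) with $F\subset W$ cancel, and
the jump at $\theta$ is zero.

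The jumps of a periodic step function over one period add up to zero.
Therefore the jump at $\theta=0$ vanishes as well:
$$\sum_{F\ \mathrm{balanced}}
\bigl(\LL^{e^+_1(F)}-\LL^{e^-_1(F)}\bigr)\mu(F)=0.$$
By Lemma \ref{weighted} with $g=1$ and $W=B$, the same sum taken over all
fixed components is also zero. The difference of the two sums is
$(\LL-1)(\mu(F_0)-\mu(F_\infty))$, and $\LL-1$ is invertible.
\end{proof}

\subsection{Birational cobordism}
We use Hironaka's theorem in its standard functorial form
(\cite[Theorems 3.35, 3.36 and 3.9.1]{Kol}, \cite[Theorems 1.0.1,
1.0.3]{Wl2}).

\begin{theorem}[Resolution of singularities]\label{resolution}
One can assign
\begin{enumerate}
\item to each variety $V$ a projective birational morphism $V'\to V$ with
$V'$ smooth, which is an isomorphism over the smooth locus of $V$;
\item to each effective divisor $R$ on a smooth variety $V$ a projective
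birational morphism $\sigma:V'\to V$ with $V'$ smooth, which is an
isomorphism over the complement of $R$, such that the support of
$\sigma^*R$ has simple normal crossings.
\end{enumerate}
Both assignments commute with pullback by smooth morphisms. An action of
an algebraic group on $V$, preserving $R$ in the second case, lifts to
$V'$.
\end{theorem}

We call these the canonical resolutions of $V$ and of $(V,R)$. For a
birational morphism $f:Z\to X$ of smooth projective varieties, $K_{Z/X}$
denotes the divisor of the Jacobian of $f$. It is effective and
$f$-exceptional. We now obtain the case of the change of variables
formula that we need.

\begin{proposition}\label{change}
Let $f:Z\to X$ be a birational morphism of smooth projective varieties of
dimension $n$, and let $\tau:Z'\to Z$ be the canonical resolution of
$(Z,K_{Z/X})$. Write $\tau^*K_{Z/X}+K_{Z'/Z}=\sum_ja_j\Delta_j$ with
distinct prime divisors $\Delta_j$. Then, with $c_J$ and $\Delta_J$
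formed as above,
$$\phi(X)=\sum_Jc_J\,\phi(\Delta_J).$$
In particular $\phi(X)$ is determined by the pair $(Z,K_{Z/X})$.
\end{proposition}

\begin{proof}
We construct a pair $(B,D)$ as in Proposition \ref{ends} with
$F_0\cong Z'$ and $F_\infty\cong X$.
\begin{enumerate}
\item \emph{The cobordism.} The morphism $f$ is the blow-up of a nonzero
ideal sheaf $\II\subset\OO_X$ \cite[II.7.17]{Ha}. Let $\C^*$ act on
$X\times\PP^1$ by scaling the coordinate $s$ of $\PP^1$. Let $B_0$ be the
blow-up of $X\times\PP^1$ along the invariant subscheme
$V(\II)\times\{0\}$, whose ideal is $\II+(s)$. If $\II$ is generated by
nonzero elements $h_1,\dots,h_m$ on $\Spec A\subset X$, then the chart of
$B_0$ belonging to $h_i$ is
$$\Spec A[\II/h_i][y_i],\qquad y_i=s/h_i.$$
This is the product of $\C$ with the chart of $Z$ belonging to $h_i$.
Since $y_l=(h_i/h_l)y_i$, these charts form a smooth open subset
$U\subset B_0$ which is a line bundle $q:U\to Z$, and $\C^*$ acts on its
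fibres with weight $1$.

Let $B_1$ be the canonical resolution of $B_0$ and $\pi:B_1\to X$ the
projection. Both $U$ and $X\times(\PP^1-\{0\})$ are open subsets of
$B_1$. We identify $Z$ with the zero section of $U$ and put
$X_\infty=X\times\{\infty\}$.

\item \emph{The divisor.} For a nowhere vanishing $n$-form $\omega$ on an
open subset of $X$, consider the invariant rational form
$$\eta=\pi^*\omega\wedge\frac{ds}{s}$$
on the preimage of that subset. Its divisor does not depend on $\omega$,
so $R=\Div(\eta)+Z+X_\infty$ is a well defined invariant divisor on
$B_1$. It is zero on $X\times(\PP^1-\{0\})$. On a chart of $U$ we have
$s=h_iy_i$ and $\omega\wedge dh_i=0$, so
$\eta=q^*f^*\omega\wedge dy_i/y_i$. Hence
$$R|_U=q^*K_{Z/X}.$$

We claim that $R$ is effective. It remains to consider a prime divisor
$Q\neq Z$ lying over $s=0$. It is mapped by $\pi$ into $V(\II)$, so
$\pi^*\omega$ restricts to the zero form on $Q$. At a general point of
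$Q$ write $s=uy^r$, where $y$ is an equation of $Q$ and $u$ is a unit.
Then $\pi^*\omega\wedge dy$ is divisible by $y$, and
$\eta=\pi^*\omega\wedge(r\,dy/y+du/u)$ is regular. This proves the claim.

\item \emph{Normal crossings.} Let $\sigma:B\to B_1$ be the canonical
resolution of $(B_1,R)$ and put $D=\sigma^*R+K_{B/B_1}$. This divisor is
effective and invariant. Its support is that of $\sigma^*R$, which has
simple normal crossings. The morphisms $U\to B_1$ and $q$ are smooth and
$R|_U=q^*K_{Z/X}$, so Theorem \ref{resolution} gives
$\sigma^{-1}(U)=U\times_ZZ'$. This is a line bundle $q':U'\to Z'$, and
\begin{equation}\label{restriction}
D|_{U'}=q'^*(\tau^*K_{Z/X}+K_{Z'/Z})=\sum_ja_j\,q'^*\Delta_j.
\end{equation}
Let $F_0=\sigma^*Z\cong Z'$ be its zero section and let
$F_\infty=\sigma^*X_\infty\cong X$. Then
$$\Div(\sigma^*\eta)=D-F_0-F_\infty.$$

\item \emph{The weights.} The divisors $F_0$ and $F_\infty$ are fixed
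components with normal weights $1$ and $-1$. Neither is a component of
$D$, so all other weights of $E$ at them are zero. Near a point of any
other fixed component, $\sigma^*\eta$ is an invariant generator of the
line bundle $\Omega^{n+1}_B(-D)=(\det E)^{-1}$. Hence that component is
balanced.
\end{enumerate}
Proposition \ref{ends} now gives $\mu(F_\infty)=\mu(F_0)$. The left side
is $\phi(X)$ because $D$ does not meet $F_\infty$. The right side is
$\sum_Jc_J\phi(\Delta_J)$ by (\ref{restriction}).
\end{proof}

Smooth projective varieties $X$ and $Y$ are \emph{$K$-equivalent} if
they receive birational morphisms $\rho_1:Z\to X$ and $\rho_2:Z\to Y$
from one smooth projective variety $Z$, with $\rho_1^*K_X$ linearly
equivalent to $\rho_2^*K_Y$.

\begin{theorem}\label{Kequivalent}
If $X$ and $Y$ are $K$-equivalent, then $\phi(X)=\phi(Y)$ for every
admissible $\phi$.
\end{theorem}

\begin{proof}
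By hypothesis $K_{Z/Y}=K_{Z/X}+\Div(h)$ for a rational function $h$. As
$K_{Z/Y}$ is effective, the poles of $h$ are $\rho_1$-exceptional. So $h$
has no poles on $X$ and is constant. Thus $K_{Z/X}=K_{Z/Y}$, and
Proposition \ref{change} gives the result.
\end{proof}

\begin{example}
Let $\LL$ act on the Grothendieck ring of varieties as the class of the
affine line. The invariant
$V\mapsto[V]\in K_0(Var)[(\LL^i-1)^{-1},\ i\geq 1]$ is admissible by
Theorem \ref{BB}. So $K$-equivalent varieties have the same class in this
ring, and therefore in Kontsevich's completion.
\end{example}

\section{Filtrations on homology}
Let $V$ be a smooth projective variety and write $H_k(V)=H_k(V;\Q)$. For
$p,k\in\Z$ we consider the following subspaces, indexed as in \cite{Teh}.

\begin{definition}
\begin{enumerate}
\item The topological filtration $T_pH_k(V)$ is the image of the natural
map $\Phi:L_pH_k(V)\otimes\Q\to H_k(V)$ from Lawson homology. It
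decreases with $p$, equals $H_k(V)$ for $p\leq 0$, and is zero for
$k<2p$. The space $T_pH_{2p}(V)$ is the span of the classes of algebraic
$p$-cycles (see \cite{FM}).
\item The niveau filtration $N_pH_k(V)$ consists of the classes supported
on a Zariski closed subset of dimension at most $p$. The geometric
filtration is $G_pH_k(V)=N_{k-p}H_k(V)$.
\item Let $H_k(V;\C)=\bigoplus_pH_{p,k-p}(V)$ be the decomposition dual
to the Hodge decomposition. The rational Hodge filtration $F^h_pH_k(V)$
is the largest rational sub-Hodge structure of $H_k(V)$ contained in
$\bigoplus_{i\leq p}H_{i,k-i}(V)$.
\end{enumerate}
\end{definition}

Let $S_{p,k}(V)$ stand for one of $T_pH_k(V)$, $N_pH_k(V)$, $F^h_pH_k(V)$
and $H_{p,k-p}(V)$, with complex coefficients in the last case. All we
need to know about these spaces is their well known compatibility with
correspondences. If $V'$ is another smooth projective variety and
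$\Gamma$ is an algebraic cycle on $V\times V'$ of dimension $\dim V+r$,
with $r\in\Z$, we put
$$\Gamma_*:H_k(V)\to H_{k+2r}(V'),\qquad
\Gamma_*(x)=pr_{2*}(pr_1^*x\cdot[\Gamma]).$$

\begin{lemma}\label{correspondence}
We have $\Gamma_*S_{p,k}(V)\subset S_{p+r,k+2r}(V')$.
\end{lemma}

\begin{proof}
The map $\Gamma_*$ is a morphism of rational Hodge structures which
raises both lower indices by $r$. This settles $H_{p,k-p}$ and $F^h$.

Let $x$ be supported on a closed subset $A$ of dimension at most $p$. By
Chow's moving lemma we may assume that $\Gamma$ meets $A\times V'$
properly. Then $\Gamma_*x$ is supported on
$pr_2(|\Gamma|\cap(A\times V'))$, which has dimension at most $p+r$. This
settles $N$.

The Lawson homology of smooth projective varieties has flat pullbacks,
push-forwards and an intersection product, and $\Phi$ carries them to the
same operations in singular homology (\cite{FG}, \cite{FL}; see \cite{Pe}
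and \cite{HL} for the action of correspondences). For $p\geq0$ and
$p+r\geq0$ the formula for $\Gamma_*$ therefore defines a map
$L_pH_k(V)\to L_{p+r}H_{k+2r}(V')$ compatible with $\Phi$. For
$p+r\leq0$ there is nothing to prove. The remaining case $p<0<p+r$
follows from the case $p=0$, because the filtration $T$ is decreasing.
\end{proof}

Let $M$ be the group of functions $m:\Z^2\to\Z$ such that $m(p,k)=0$ for
$k<0$, and put $(\LL m)(p,k)=m(p-1,k-2)$. Any power series in $\LL$ acts
on $M$, since only finitely many of its terms contribute at a given
$(p,k)$. In particular $M$ is a $\Lambda$-module. Define
$\phi_S(V)\in M$ by
$$\phi_S(V)(p,k)=\dim S_{p,k}(V).$$
The next proposition also follows from the motivic form of Theorem
\ref{BB}, due to del Ba\~no, Karpenko and Brosnan (see \cite[Section
3]{Br}). We give the argument in homology, where it is short.

\begin{proposition}\label{phiS}
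The invariant $\phi_S$ is admissible.
\end{proposition}

\begin{proof}
Use the notation of Theorem \ref{BB}, and put $n=\dim V$ and
$d_i=d^+(F_i)$. Let $\Gamma_i\subset F_i\times V_i$ be the closure of
$\{(b_i(x),x):x\in V_i-V_{i-1}\}$. It has dimension $\dim F_i+d_i$. The
map $\Gamma_{i*}:H_{k-2d_i}(F_i)\to H_k(V)$ factors through $H_k(V_i)$.
The composite
$$H_{k-2d_i}(F_i)\longrightarrow H_k(V_i)\longrightarrow
H^{BM}_k(V_i-V_{i-1})$$
is the pullback $b_i^*$ in Borel-Moore homology, which is an isomorphism.
So the long exact sequence of $(V_i,V_{i-1})$ breaks into split short
exact sequences. By induction on $i$ the $\Gamma_{i*}$ give an
isomorphism
$$\gamma:\bigoplus_iH_{k-2d_i}(F_i)\longrightarrow H_k(V).$$

Apply this to the inverse action in degree $2n-k$, and take the transpose
with respect to the intersection pairings. Since
$\dim F_i+d^-(F_i)=n-d_i$, we get an isomorphism
$$\delta:H_k(V)\longrightarrow\bigoplus_iH_{k-2d_i}(F_i)$$
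whose components are induced by cycles of dimension $n-d_i$ on
$V\times F_i$. By Lemma \ref{correspondence}, $\gamma$ embeds
$\bigoplus_iS_{p-d_i,k-2d_i}(F_i)$ in $S_{p,k}(V)$, and $\delta$ gives an
embedding in the opposite direction. So the two spaces have the same
dimension, which is (\ref{admissible}).
\end{proof}

Theorem \ref{Kequivalent} and Proposition \ref{phiS} together prove the
main result.

\begin{theorem}\label{dimensions}
Let $X$ and $Y$ be $K$-equivalent smooth projective varieties. Then they
have the same Hodge numbers, and for all $p$ and $k$ each of the spaces
$$T_pH_k,\qquad N_pH_k,\qquad G_pH_k,\qquad F^h_pH_k$$
has the same dimension for $X$ as for $Y$. In particular, the classes of
algebraic cycles of any given dimension span subspaces of the same
dimension in the homology, or cohomology, of $X$ and of $Y$.
\end{theorem}

For a smooth projective variety $V$ of dimension $n$, the conjectures
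mentioned in the introduction are the following statements.
\begin{enumerate}
\item (Friedlander-Mazur) $T_pH_k(V)=G_pH_k(V)$.
\item (Friedlander-Lawson) $T_pH_k(V)=H_k(V)$ for $k\geq n+p$.
\item (Grothendieck's standard conjecture A)
$\dim T_pH_{2p}(V)=\dim T_{n-p}H_{2n-2p}(V)$.
\item (Generalized Hodge) $N_pH_k(V)=F^h_pH_k(V)$.
\end{enumerate}

\begin{theorem}\label{conjectures}
Let $X$ and $Y$ be $K$-equivalent smooth projective varieties. Each of
these four conjectures, for any given indices, holds for $X$ if and only
if it holds for $Y$.
\end{theorem}

\begin{proof}
The inclusions $T_pH_k\subset G_pH_k$ (see \cite{FM}),
$T_pH_k\subset H_k$ and $N_pH_k\subset F^h_pH_k$ (see \cite{Gr}) always
hold. So each conjecture is equivalent to the equality of two dimensions.
By Theorem \ref{dimensions} these dimensions are the same for $X$ and
$Y$.
\end{proof}

The Lefschetz form B of the standard conjecture is covered as well. For
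$X$ it is equivalent to conjecture A for $X\times X$ (see \cite{Kl}), and
$X\times X$ is $K$-equivalent to $Y\times Y$. Finally, birational smooth
projective varieties with nef canonical bundles are $K$-equivalent (see
\cite{Wa1}), which gives the following.

\begin{corollary}
The conclusions of Theorems \ref{dimensions} and \ref{conjectures} hold
for any two birational smooth projective minimal models.
\end{corollary}

\end{document}
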